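\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\toba}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
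\newcommand{\Ss}{\mathcal S}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Ub}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\sO}{\mathsf O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Pre-Nichols algebras of the restricted Jordan plane]
{On the pre-Nichols algebras of the restricted Jordan plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd characteristic, Andruskiewitsch and Pe\~na Pollastri classified the finite-dimensional pre-Nichols algebras of the restricted Jordan plane that are quotients of the Jordan plane, and asked whether there are others. Here all pre-Nichols algebras of finite Gelfand--Kirillov dimension are classified, with no further hypothesis. They correspond to the homogeneous closed subgroup schemes of an explicit infinite sequence of unipotent group schemes. The first term accounts for the quotients of the Jordan plane. The other terms are attached to the Zassenhaus Lie algebras, and each gives new finite-dimensional examples. There is no eminent pre-Nichols algebra.
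\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The diagram of a finite-dimensional pointed Hopf algebra is dual to a pre-Nichols algebra. In positive characteristic it need not be a Nichols algebra, so the lifting method \cite{AS} requires knowing all finite-dimensional pre-Nichols algebras of a given braiding. This paper settles that problem for the Jordan braiding.

Throughout, the base field $\ku$ is algebraically closed and its characteristic $p$ is an odd prime. Let $g$ generate a group $\Gamma$ of order $p$. Let $V=\ku x\oplus\ku y$ be the Yetter--Drinfeld module over $\ku\Gamma$ that is homogeneous of degree $g$ and has action and braiding
\begin{align*}
g\rightharpoonup x&=x, & g\rightharpoonup y&=y+x, & c(v\ot w)&=(g\rightharpoonup w)\ot v.
\end{align*}
The Jordan plane $\wtoba=T(V)/(yx-xy+\frac12x^2)$ is a pre-Nichols algebra of $V$. Cibils, Lauve and Witherspoon \cite{CLW} proved that the Nichols algebra $\toba(V)$, known as the restricted Jordan plane, is $\wtoba/(x^p,y^p)$.

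By \cite[Theorem 3.6]{AP}, a finite-dimensional pre-Nichols algebra of $V$ \emph{that is a quotient of $\wtoba$} is isomorphic as a braided Hopf algebra to $\wtoba/(y^{p^k},x^{p^\ell})$ for unique $k,\ell\in\N$. Whether the hypothesis is superfluous is left open in the Introduction of \cite{AP}. In characteristic $0$, $\wtoba$ is the only pre-Nichols algebra of $V$ with finite $\GK$ \cite[\S 3.3]{AAH2}. Later work has concerned mainly the doubles \cite{ADP,ABDFMP}, and the rigidity theorems of \cite{X} apply to pre-Nichols algebras of dimension prime to $p$. We know of no earlier answer to the question.

Define elements $x_n\in T^n(V)$ by
\begin{align}\label{eq:xn}
x_0&=1, & x_{n+1}&=x_ny-yx_n+x_nx,
\end{align}
so that $x_1=x$. Let $\cQ=\{3\}\cup\{p^m: m\in\N\}$. For $q\in\cQ$ we always denote by $m$ the least positive integer with $q\le p^m$. Set
\begin{align}\label{eq:Cq}
\cC_3&=\wtoba, &
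\cC_{p^m}&=T(V)\big/\big([x_i,x_k],\ x_{p^j-1}^{\,p^{m-j}} :\ i,k\in\N,\ 1\le j\le m\big).
\end{align}
The two definitions agree when $p=q=3$. Our results are the following.

\begin{enumerate}[leftmargin=*]
\item Each $\cC_q$ is a pre-Nichols algebra of $V$. The elements $x_1^p,\dots,x_{q-2}^p$, $y^{p^m}$ generate a central Hopf subalgebra $\cO(\Gb_q)$, where $\Gb_q$ is a unipotent group scheme of dimension $q-m$ on which $\mathbb G_m$ acts through the grading. A $\mathbb G_m$-stable closed subgroup scheme $\bS\subseteq\Gb_q$ gives a pre-Nichols algebra
\begin{align*}
\cR(q,\bS)=\cC_q\ot_{\cO(\Gb_q)}\cO(\bS),
\end{align*}
which is free of rank $p^{q+m-2}$ over $\cO(\bS)$. See Propositions \ref{prop:Cq} and \ref{prop:RqS}.

\medbreak
\item \emph{Every pre-Nichols algebra of $V$ with finite $\GK$ equals $\cR(q,\bS)$ for exactly one pair $(q,\bS)$.} This is our main result, Theorem \ref{th:main}. The finite-dimensional ones are those with $\bS$ finite, and \cite[Theorem 3.6]{AP} concerns the case where moreover $q=3$. The classification is in terms of subgroup schemes, which we do not list one by one. Isomorphisms of graded braided Hopf algebras are treated in Proposition \ref{prop:iso}.

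\medbreak
\item The hypothesis of \cite[Theorem 3.6]{AP} cannot be dropped. The smallest pre-Nichols algebra that is not a quotient of $\wtoba$ has dimension $p^{p-1}$ if $p>3$, and $3^9$ if $p=3$. There are infinitely many non-isomorphic examples of the same finite dimension, and there is no eminent pre-Nichols algebra in the sense of \cite{ASa}. See Corollaries \ref{coro:poset} and \ref{coro:family}.

\medbreak
\item The Nichols algebra of a unipotent Jordan block of size at least $3$ has infinite $\GK$; see Corollary \ref{coro:blocks}. This was proved in characteristic $0$ in \cite{AAH1}. Blocks of size $2$ in odd characteristic are studied in \cite{AAH3}.
\end{enumerate}

The main point is that finite $\GK$ forces the $x_n$ to commute. To prove it we degenerate the bosonization to a Lie bialgebra. Its double is $\Z$-graded, with a Zassenhaus algebra as component of weight zero unless $q=3$. A nonzero commutator would make the double infinite-dimensional.

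\subsection*{Conventions}
We write $\I_{k,n}=\{k,\dots,n\}$, $\I_n=\I_{1,n}$ and $[a,b]=ab-ba$. For a bialgebra $B$, $B^+$ is the augmentation ideal and $\Pc(B)$ is the space of primitive elements. If $D$ is a derivation of a commutative algebra $B$, then $B[y;D]=\bigoplus_jBy^j$ is the Ore extension with $[b,y]=D(b)$.

A \emph{pre-Nichols algebra} of $V$ is a quotient of $T(V)$ by a graded braided Hopf ideal contained in degrees $\geq2$. Two of them are equal when the ideals are. These ideals are $\Gamma$-stable, because $c(x\ot a)=(g\rightharpoonup a)\ot x$. The lowest nonzero component of a graded Hopf ideal of a pre-Nichols algebra consists of primitive elements.

The additive and multiplicative groups are $\mathbb G_a$ and $\mathbb G_m$. Let $G$ be an affine group scheme of finite type and $G_{[1]}$ its Frobenius kernel. We use the following facts \cite[II \S7, III \S3]{DG}: $G_{[1]}$ has order $p^{\dim\Lie G}$; $\cO(G/G_{[1]})$ is the subalgebra $\cO(G)^p$ of $p$-th powers; and the closed subgroup schemes containing $G_{[1]}$ are the preimages of those of $G/G_{[1]}$. By the first fact, a closed subgroup scheme with the same Lie algebra as $G$ contains $G_{[1]}$. Hence:
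\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)}]
\item\label{F1} a Hopf ideal of $\cO(G)$ contained in $(\cO(G)^+)^2$ is generated by elements of $\cO(G)^p$;
\item\label{F2} a primitive element of $\cO(G)$ contained in $(\cO(G)^+)^2$ lies in $\cO(G)^p$.
\end{enumerate}
For \ref{F2}, consider the kernel of the corresponding morphism $G\to\mathbb G_a$.

\section{The Fa\`a di Bruno pre-Nichols algebra}

\subsection{Definition and basic properties}
Let $\cF=\ku\langle g,y\rangle$ be the free algebra, graded by $\deg g=0$, $\deg y=1$. It is a bialgebra with
\begin{align*}
\Delta(g)&=g\ot g, & \Delta(y)&=y\ot1+g\ot y.
\end{align*}
Put $g_0=g$ and $g_{n+1}=[g_n,y]$. If $R$ is a pre-Nichols algebra of $V$, then the bosonization $R\#\ku\Gamma$ is a quotient bialgebra of $\cF$, in which $g_n=x_ng$.

Let $\cJ$ be the ideal of $\cF$ generated by all $[g_i,g_j]$. Comparing presentations, $\cF/\cJ$ is the Ore extension $\ku[g_0,g_1,\dots][y;D]$ of a polynomial ring, with $D(g_n)=g_{n+1}$. In characteristic $0$ and after inverting $g$, this is the variant $\mathcal K_1$ of the Connes--Moscovici Hopf algebra \cite{CM} studied in \cite{MR}. Its coproduct is given by the Fa\`a di Bruno formula, which we check in our setting. The Bell polynomials are
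\begin{align*}
B_{n,k}=\sum_{\{X_1,\dots,X_k\}}g_{|X_1|-1}\cdots g_{|X_k|-1},
\end{align*}
where the sum is over the partitions of $\I_n$ into $k$ nonempty subsets; $B_{0,0}=1$.

\begin{lemma}\label{lem:bell}
The ideal $\cJ$ is a bi-ideal. In $\cF/\cJ$ we have, for $n\in\N$,
\begin{align}\label{eq:bell}
\Delta(g_{n-1})&=\sum_{k=1}^nB_{n,k}\ot g_{k-1}, &
\Delta(y^n)&=\sum_{0\le k\le j\le n}\binom nj y^{n-j}B_{j,k}\ot y^k.
\end{align}
\end{lemma}

\begin{proof}
Sorting the partitions of $\I_{n+1}$ by the part containing $n+1$ gives $B_{n+1,k}=D(B_{n,k})+gB_{n,k-1}$. For polynomials $a,b$ in the $g_i$ we have
\begin{align*}
[a\ot b,\,y\ot1+g\ot y]=D(a)\ot b+ga\ot D(b)
\end{align*}
in $(\cF/\cJ)^{\ot2}$. By induction, the images of $\Delta(g_{n-1})$ and $\Delta(y^n)$ in $(\cF/\cJ)^{\ot2}$ are given by \eqref{eq:bell}. In particular the images of the $\Delta(g_i)$ commute, so $\cJ$ is a coideal.
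\end{proof}

Let $\cC=T(V)/([x_i,x_j]: i,j\in\N)$ and let $A\subset\cC$ be the subalgebra generated by the $x_n$. Let $\beta_{n,k}\in A$ be obtained from $B_{n,k}$ by replacing each $g_i$ with $x_i$.

\begin{prop}\label{prop:C}
The algebra $A$ is the polynomial ring in the $x_n$, $n\in\N$, and $\cC=A[y;D]$ with $D(x_n)=x_{n+1}-x_nx_1$. Moreover $\cC$ is a pre-Nichols algebra of $V$, $\Gamma$ acts trivially on $A$, and
\begin{align}\label{eq:coproduct-C}
\Delta(x_{n-1})&=\sum_{k=1}^n\beta_{n,k}\ot x_{k-1}, &
\Delta(y^n)&=\sum_{0\le k\le j\le n}\binom nj y^{n-j}\beta_{j,k}\ot y^k.
\end{align}
In particular $A$ is an ordinary commutative Hopf algebra.
\end{prop}

\begin{proof}
The first claim follows by comparing presentations. The Ore extension has an automorphism that fixes $A$ and sends $y$ to $y+x$. So the action of $\Gamma$ descends to $\cC$ and is trivial on $A$. Thus the elements $g_n=x_ng$ commute in $\cC\#\ku\Gamma$, and \eqref{eq:bell} computes the images of $\Delta(g_{n-1})$ and $\Delta(y^n)$ in $(\cC\#\ku\Gamma)^{\ot2}$. Applying $\id\ot\varepsilon$ in both factors, we get \eqref{eq:coproduct-C} for the images in $\cC\ot\cC$ of the braided coproducts. Since $A\ot A$ is a commutative subalgebra of the braided tensor product, the defining ideal of $\cC$ is a coideal.
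\end{proof}

\begin{lemma}\label{lem:p-powers}
Let $w_j=x_{p^j-1}$, $j\in\N_0$. Then in $\cC$
\begin{align}\label{eq:wj}
\Delta(w_j)&=\sum_{i=0}^jw_{j-i}^{p^i}\ot w_i, &
\Delta(y^{p^j})&=y^{p^j}\ot1+\sum_{i=0}^jw_{j-i}^{p^i}\ot y^{p^i}.
\end{align}
\end{lemma}

\begin{proof}
The group $\Z/p^j$ acts by translation on the partitions of its underlying set. Only the fixed partitions contribute to $\beta_{p^j,k}$ modulo $p$, and these are the partitions into cosets of a subgroup. Hence $\beta_{p^j,p^i}=w_{j-i}^{p^i}$, and $\beta_{p^j,k}=0$ if $k$ is not a power of $p$. Now use \eqref{eq:coproduct-C}.
\end{proof}

\subsection{The pre-Nichols algebras $\cR(q,\bS)$}
In $\wtoba$ we have $[x^n,y]=\frac n2x^{n+1}$, hence $x_n=2^{-n}(n+1)!\,x^n$. So $\wtoba$ is a quotient of $\cC_p$. If $p=3$, then $x_2=0$ is the defining relation of $\wtoba$, and the two algebras coincide. For $q\in\cQ$, let $A_q$ be the image of $A$ in $\cC_q$ and let $Z_q$ be the subalgebra generated by $x_1^p,\dots,x_{q-2}^p$ and $y^{p^m}$.

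\begin{prop}\label{prop:Cq}
Let $q\in\cQ$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{Cq-1} $\cC_q=A_q[y;D]$ is a pre-Nichols algebra of $V$, and
\begin{align*}
A_q=\ku[x_1,\dots,x_{q-2}]\big/\big(w_j^{p^{m-j}}: j\in\I_{m-1}\big).
\end{align*}
\item\label{Cq-2} $Z_q=A_q^p\ot\ku[y^{p^m}]$ is a central Hopf subalgebra with trivial action of $\Gamma$, and $y^{p^m}$ is primitive.
\item\label{Cq-3} $\cC_q$ is a free $Z_q$-module with basis
\begin{align}\label{eq:basis}
\big\{x_1^{n_1}\cdots x_{q-2}^{n_{q-2}}y^n:\ n_i\in\I_{0,p-1},\ n\in\I_{0,p^m-1}\big\}.
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
Let first $q=p^m$. Let $\mathfrak a$ be the ideal of $A$ generated by the $x_n$, $n\ge q-1$, and the $w_j^{p^{m-j}}$, $j\in\I_{m-1}$. It is $D$-stable because $D$ kills $p$-th powers. By \eqref{eq:xn}, the kernel of $\cC\to\cC_q$ is $\mathfrak a\cC$. By \eqref{eq:wj},
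\begin{align*}
\Delta\big(w_j^{p^{m-j}}\big)&=1\ot w_j^{p^{m-j}}+\sum_{i=0}^{j-1}w_{j-i}^{p^{m-(j-i)}}\ot w_i^{p^{m-j}}, & j&\in\I_m.
\end{align*}
So this kernel is a Hopf ideal and \ref{Cq-1} holds. Also $y^q$ is primitive by \eqref{eq:wj}. In $\cC_q\#\ku\Gamma$ we have $[g_n,y^q]=g_{n+q}=0$, since $q$ is a power of $p$. Hence $y^q$ commutes with $g$ and with $x=g_1g^{-1}$. The Hopf subalgebra $A_q^p$ is central because $D$ kills it. This proves \ref{Cq-2}.

For $q=3$, \ref{Cq-1} is known, and \ref{Cq-2} follows from the case $q=p$. In all cases \ref{Cq-3} follows from \ref{Cq-1}.
\end{proof}

Let $\Ub_q=\Spec A_q$. By \eqref{eq:coproduct-C}, its group law is the composition of divided power series $t+\sum_na_nt^{(n+1)}$. Compare with the automorphism group schemes of Lie algebras of Witt type in \cite{Sk}. We set
\begin{align*}
\Gb_q\coloneqq\Spec Z_q=\big(\Ub_q/(\Ub_q)_{[1]}\big)\times\mathbb G_a.
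\end{align*}
It has dimension $q-m$. For instance $\Gb_3=\mathbb G_a^2$, while $\Gb_p$ is the product of $\mathbb G_a$ and the group of series $t+a_2t^2+\cdots$ modulo $t^p$ under composition. A closed subgroup scheme $\bS\subseteq\Gb_q$ is \emph{homogeneous} if it is $\mathbb G_m$-stable, that is, if its ideal $\mathfrak s\subset Z_q$ is graded. For such $\bS$ we put
\begin{align*}
\cR(q,\bS)=\cC_q/\mathfrak s\,\cC_q.
\end{align*}

\begin{definition}
Let $R$ be a pre-Nichols quotient of $\cC$ and $A_R$ the image of $A$ in $R$. The \emph{level} of $R$ is the least $q$ with $x_{q-1}\in(A_R^+)^2$, or $\infty$ if there is none. It is at least $3$.
\end{definition}

\begin{prop}\label{prop:RqS}
The algebra $\cR(q,\bS)$ is a pre-Nichols algebra of $V$ of level $q$, and it determines the pair $(q,\bS)$. It is free over $\cO(\bS)$ with basis \eqref{eq:basis}. Hence
\begin{align*}
\GK\cR(q,\bS)&=\dim\bS, & \dim\cR(q,\bS)&=p^{q+m-2}\dim_\ku\cO(\bS).
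\end{align*}
\end{prop}

\begin{proof}
By Proposition \ref{prop:Cq}, $\mathfrak s\,\cC_q$ is a graded Hopf ideal in degrees $\ge p$ and the quotient is free over $Z_q/\mathfrak s$ with basis \eqref{eq:basis}. In particular $\mathfrak s$ is the kernel of $Z_q\to\cR(q,\bS)$. The image of $A$ lies between $A_q$ and its quotient $\ku[x_1,\dots,x_{q-2}]/(x_1^p,\dots,x_{q-2}^p)$, so the level is $q$.
\end{proof}

\subsection{Quotients of $\cC$}
Let $R$ be a pre-Nichols quotient of $\cC$. The kernel of $A\to A_R$ is a $D$-stable graded Hopf ideal. Hence $\widehat R=A_R[y;D]$ is a pre-Nichols algebra that covers $R$.

\begin{lemma}\label{lem:ore}
Either $R=\widehat R$, or $R=\widehat R/(y^n-a)$, where $n>1$ is a power of $p$, $a\in A_R$ has degree $n$, $y^n-a$ is central and primitive in $\widehat R$, and $x_n=0$ in $R$. Thus $R$ is a free left $A_R$-module with basis $(y^j)_{0\le j<n}$ for some $n\le\infty$.
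\end{lemma}

\begin{proof}
Let $E$ be a pre-Nichols quotient of $\widehat R$ that is free over $A_R$ with basis $(y^j)_{0\le j<n}$, $n\le\infty$. We claim that if $f\in\Pc(E)$ is homogeneous of degree $d$, then
\begin{align}\label{eq:primitives}
f\in A_R,\quad\text{or else $d<n$, $d$ is a power of $p$ and $f\in\ku y^d+A_R$.}
\end{align}
Let $\pi\colon E\to E/A_R^+E$ be the projection. The target has basis $(y^j)_{0\le j<n}$ and trivial action of $\Gamma$. So $(\pi\ot\id)\Delta$ is an algebra map into the ordinary tensor product. It sends $x$ to $1\ot x$ and $y$ to $y\ot1+1\ot y$, hence each $b\in A_R$ to $1\ot b$. Write $f=\sum_ja_jy^j$ with $a_j\in A_R$. The coefficient of $y^i$ in the first factor of $(\pi\ot\id)\Delta(f)=\pi(f)\ot1+1\ot f$ gives
\begin{align*}
\sum_{j\ge i}\binom jia_jy^{j-i}&=\varepsilon(a_i), & 0&<i<n.
\end{align*}
Thus $a_i\in\ku$ for $i>0$, and $\binom jia_j=0$ for $0<i<j$. Homogeneity and Lucas' theorem give \eqref{eq:primitives}.

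Suppose that the kernel $K$ of $\widehat R\to R$ is nonzero, and let $n$ be its lowest degree. Since $K\cap A_R=0$, \eqref{eq:primitives} for $E=\widehat R$ shows that $n$ is a power of $p$ and that the component of $K$ of degree $n$ is spanned by one element $f=y^n-a$. As $g$ acts unipotently, it fixes $f$, hence $y^n$. Therefore $x_ng=[g,y^n]=0$ in $\widehat R\#\ku\Gamma$.

The commutators $[f,y]=-D(a)$ and $[b,f]=D^n(b)$, $b\in A_R$, lie in $K\cap A_R$. So $f$ is central, and $E=\widehat R/(f)$ is a pre-Nichols algebra, free over $A_R$ with basis $(y^j)_{0\le j<n}$. The kernel of $E\to R$ lies in degrees $>n$ and meets $A_R$ trivially. By \eqref{eq:primitives} it has no nonzero primitive element, so it is zero.
\end{proof}

\begin{prop}\label{prop:quotients}
If $R$ has level $q\in\cQ$, then $R=\cR(q,\bS)$ for some $\bS$.
\end{prop}

\begin{proof}
We first show that $R$ is a quotient of $\cC_q$. If $q=3$, then $x_2=\lambda x^2$ with $\lambda\in\ku$. The element $x_2-\frac32x^2=xy-yx-\frac12x^2$ is primitive and $x^2$ is not. So $\lambda=\frac32$, as required.

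Let $q=p^m$. Let $\eta$ be the derivation of $A_R$ that multiplies a homogeneous element by its degree. Consider the Dynkin operator $\theta(b)=\eta(b_{(1)})\Ss(b_{(2)})$, where $\Ss$ is the antipode. Since $A_R$ is commutative, $\theta(bb')=\theta(b)\varepsilon(b')+\varepsilon(b)\theta(b')$. So $\theta$ vanishes on $\ku+(A_R^+)^2$, which contains all $w_{m-i}^{p^i}$, $i\in\I_{0,m}$. Now $\eta(b)=\theta(b_{(1)})b_{(2)}$, and \eqref{eq:wj} gives
\begin{align*}
(q-1)w_m=\sum_{i=0}^m\theta\big(w_{m-i}^{p^i}\big)w_i=0.
\end{align*}
Hence $w_m=0$, and then $\sum_{i<m}w_{m-i}^{p^i}\ot w_i=0$ by \eqref{eq:wj}. The elements $w_0,\dots,w_{m-1}$ are nonzero, because the level is $q$, and they have distinct degrees. So all the relations of $\cC_q$ hold in $R$.

As $R$ has level $q$, the kernel of $A_q\to A_R$ lies in $(A_q^+)^2$. By \ref{F1} it is generated by elements of $A_q^p$. Suppose that $R=\widehat R/(y^n-a)$ as in Lemma \ref{lem:ore}. From $x_n=0$ we get $n\ge q-1$, so $p^m$ divides $n$. Then $y^n$ is primitive, hence so is $a$. Also $a\in(A_R^+)^2$ since $n>q-2$. By \ref{F2}, $y^n-a$ is the image of an element of $Z_q$.

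Thus in both cases of Lemma \ref{lem:ore} the kernel of $\cC_q\to R$ is generated by its intersection with $Z_q$, which is a graded Hopf ideal of $Z_q$.
\end{proof}

\section{A Lie bialgebra and its double}

\subsection{The Lie bialgebra}
We use Drinfeld's construction of the classical limit \cite{Dr}, with a filtration in place of a deformation parameter. Let $H$ be a graded quotient bialgebra of $\cF$. Put $z_0=g-1$ and $z_n=g_n$ for $n\in\N$, so that $z_{n+1}=[z_n,y]$. Let $I$ be the ideal generated by $z_0$ and let $\cI^s=\sum_iI^i\ot I^{s-i}$. We have
\begin{align*}
\Delta(z_0)&=z_0\ot1+1\ot z_0+z_0\ot z_0, & \Delta(y)&=y\ot1+1\ot y+z_0\ot y.
\end{align*}
Hence $\Delta(I^s)\subseteq\cI^s$, and $\gr H=\bigoplus_s\gr_sH$, $\gr_sH=I^s/I^{s+1}$, is a bialgebra. We call $s$ the \emph{weight}, and reserve the word \emph{degree} for the grading that comes from $\cF$. The classes of $y$ in weight $0$ and of $z_n$ in weight $1$ keep their names.

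The bialgebra $\gr H$ is generated by the primitive elements $y$ and $z_0$, so it is cocommutative. Therefore $\Delta-\Delta^{\mathrm{op}}$ maps $I^s$ into $\cI^{s+1}$. It induces a map $\nabla\colon\gr H\to\gr H\ot\gr H$ that preserves the degree and raises the weight by one. This map inherits skew-symmetry and the co-Jacobi identity from $\Delta-\Delta^{\mathrm{op}}$, and
\begin{align}\label{eq:nabla}
\begin{gathered}
\nabla(ab)=\nabla(a)\Delta(b)+\Delta(a)\nabla(b),\\
\nabla(z_0)=0,\qquad \nabla(y)=z_0\wedge y\coloneqq z_0\ot y-y\ot z_0.
\end{gathered}
\end{align}
So the Lie subalgebra $\fb(H)\subset\gr H$ generated by $y$ and $z_0$ is a Lie bialgebra, graded by weight and degree. Subscripts will indicate the weight.

The algebra $\cF=\ku\langle z_0,y\rangle$ is itself graded by the number of letters $z_0$, so we identify $\gr\cF$ with $\cF$ as an algebra. Let $\ff=\fb(\cF)\subset\cF$. Then $\ff_0=\ku y$, $\ff_1$ has basis $(z_n)_{n\in\N_0}$, and $\ff_{s+1}=[\ff_1,\ff_s]$ for $s\ge1$. The ideal $\cJ$ is generated by $\ff_2$. Every $\fb(H)$ is a bigraded quotient Lie bialgebra of $\ff$.

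\begin{lemma}\label{lem:gr}
Assume that $g^{p^k}=1$ in $H$ for some $k$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{gr-1} $\bigcap_sI^s=0$, and $H$ and $\gr H$ have the same finite dimension in each degree.
\item\label{gr-2} $\Pc(\gr H)$ is spanned by the $b^{p^i}$, where $i\in\N_0$ and $b$ runs over any given basis of $\fb(H)$.
\item\label{gr-3} If $\GK H<\infty$, then $\dim\fb(H)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{gr-1} For each $n$, the quotient of $H$ by the components of degree $>n$ is finite-dimensional and has nilpotent augmentation ideal.

\ref{gr-2} By Jacobson's formula these powers span the restricted Lie subalgebra $\widehat\fb$ generated by $\fb(H)$. The map $\mathfrak u(\widehat\fb)\to\gr H$ from the restricted enveloping algebra is surjective, and it is injective on $\Pc(\mathfrak u(\widehat\fb))=\widehat\fb$. A coalgebra map from a connected coalgebra is injective if it is so on primitive elements, hence $\mathfrak u(\widehat\fb)\simeq\gr H$. See \cite[\S5.3, \S5.5]{M}.

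\ref{gr-3} The part of positive degree of $\fb(H)$ is generated in degree one. So if $\dim\fb(H)=\infty$, there is a nonzero $b_n\in\fb(H)$ of each degree $n\in\N$. By the PBW theorem for $\mathfrak u(\widehat\fb)$, the products $b_{n_1}\cdots b_{n_j}$ with $n_1<\dots<n_j\le N$ are linearly independent. Thus the part of $H$ of degree $\le N^2$ has dimension at least $2^N$, and $\GK H=\infty$.
\end{proof}

\subsection{The double}\label{subsec:double}
Let $\fb$ be a finite-dimensional bigraded quotient Lie bialgebra of $\ff$ in which $y\ne0$. Set $q=1+\dim\fb_1$, so that $\fb_1$ has basis $z_0,\dots,z_{q-2}$. In this Subsection we assume that $q\ge4$.

The Drinfeld double $\fd=\fb\oplus\fb^*$ is the Lie algebra that contains $\fb$ and $(\fb^*,\nabla^*)$ as subalgebras and leaves invariant the symmetric form $(a+\alpha\mid b+\beta)=\alpha(b)+\beta(a)$; see \cite[\S3]{Dr}. Put
\begin{align*}
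\fd_k&=\fb_k\oplus(\fb_{1-k})^*, & k&\in\Z,
\end{align*}
and give degree $-n$ to the dual of a component of degree $n$. The forms $(u\mid v)$ and $([u,v]\mid w)$ are supported in total weight $1$ and total degree $0$. So $\fd$ is a bigraded Lie algebra, and $\fd_k$ is dual to $\fd_{1-k}$.

Consider the divided power algebra with basis $(t^{(i)})_{i\in\N_0}$ and product $t^{(i)}t^{(j)}=\binom{i+j}it^{(i+j)}$. It has the derivation $\partial\colon f\mapsto f'$ given by $\partial t^{(i)}=t^{(i-1)}$, where $t^{(i)}=0$ for $i<0$. Let $\sO$ be the span of $1,t,\dots,t^{(q-1)}$. When $q$ is a power of $p$, $\sO$ is a subalgebra and $\sO\partial$ is a Zassenhaus Lie algebra. The next proof is the classical way of recognizing it.

\begin{lemma}\label{lem:zassenhaus}
The number $q$ is a power of $p$, and $\fd_0\simeq\sO\partial$.
\end{lemma}

\begin{proof}
Let $z_{-1}\in(\fb_0)^*$ be dual to $y$. Then $(z_n)_{-1\le n\le q-2}$ is a basis of $\fd_1$. Let $(e_n)$ be the dual basis of $\fd_0$, so that $e_{-1}=y$ and $\deg e_n=-n$. Since
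\begin{align*}
(e_0\mid[z_{-1},y])=([e_0,z_{-1}]\mid y)=\langle e_0\ot z_{-1},\nabla(y)\rangle=1,
\end{align*}
the relation $[z_n,y]=z_{n+1}$ also holds for $n=-1$. By invariance, $[y,e_n]=e_{n-1}$ for $n\ge0$.

Thus the injective linear map $\varphi\colon e_n\mapsto t^{(n+1)}\partial$ intertwines $\ad y$ and $\ad\partial$. For $i,j\ge0$, the element $\varphi[e_i,e_j]-[\varphi e_i,\varphi e_j]$ is a multiple of $t^{(i+j+1)}\partial$. By induction on $i+j$ it is killed by $\ad\partial$, so it is zero. Hence $\varphi$ is a Lie algebra map and $\sO\partial$ is closed under the bracket. Now
\begin{align*}
[t^{(i)}\partial,t^{(q+1-i)}\partial]&=\left(\tbinom qi-\tbinom q{i-1}\right)t^{(q)}\partial, & i&\in\I_{2,q-1}.
\end{align*}
So all the $\binom qi$, $i\in\I_{q-1}$, have the same value $\lambda\in\ku$. The identity $i\binom qi=(q-i+1)\binom q{i-1}$ for $i=2,3$ gives $2\lambda=(q-1)\lambda$ and $3\lambda=(q-2)\lambda$. Hence $\lambda=0$, and $q$ is a power of $p$.
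\end{proof}

Let $\int\colon\sO\to\ku$ be the coefficient of $t^{(q-1)}$. Then $\int f'=0$ and the form $\int fb$ is nondegenerate. We identify $\fd_0$ with $\sO$ by $f\partial\leftrightarrow f$, and $\fd_1$ with $\sO$ by requiring that $(f\mid b)=\int fb$. Invariance and integration by parts give
\begin{align}\label{eq:01}
[f,b]&=fb'+2f'b, & f&\in\fd_0,\ b\in\fd_1.
\end{align}
Each $\xi\in\fd_{-1}$ defines an operator $\Theta_\xi=\ad\xi\colon\fd_1\to\fd_0$, that is, an endomorphism of $\sO$. Let $U$ be the space of these operators. It has the following properties.
\begin{itemize}[leftmargin=*]
\item $U$ is spanned by homogeneous operators, those that shift the exponents of the $t^{(i)}$ by a fixed amount.
\item Its elements are skew-adjoint, since $\int\Theta_\xi(a)b=(\xi\mid[a,b])$. The same formula shows that $U\ne0$ if $\fb_2\ne0$.
\item $U$ is stable under $\Theta\mapsto f\cdot\Theta\coloneqq(f\partial-f')\circ\Theta-\Theta\circ(f\partial+2f')$ for all $f\in\sO$, because $f\cdot\Theta_\xi=\Theta_{[f,\xi]}$.
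\end{itemize}

\begin{lemma}\label{lem:order-one}
If $U\ne0$, then $4h\partial+2h'\in U$ for all $h\in\partial(\sO)$.
\end{lemma}

\begin{proof}
Every endomorphism of $\sO$ is uniquely of the form $\sum_{j<q}a_j\partial^j$ with $a_j\in\sO$, as one sees by evaluating successively on $1,t,t^{(2)},\dots$. Its order is the largest $j$ with $a_j\neq0$. Let $r$ be the least order of a nonzero element of $U$, and take a homogeneous element of order $r$. The operation $\Theta\mapsto1\cdot\Theta=[\partial,\Theta]$ differentiates the coefficients. Iterating it, we reach a nonzero homogeneous element with constant coefficients. Thus $\partial^r\in U$. By skew-adjointness $r$ is odd, so $r\le q-2$.

By the Leibniz rule, $U$ contains the operators
\begin{align*}
T_j&\coloneqq-t^{(j+1)}\cdot\partial^r=\sum_{i=0}^rc_i\,t^{(j-i)}\partial^{r-i}, & j&\in\I_{0,q-2},
\end{align*}
where $c_0=r+3$ and $c_i=\binom r{i+1}+2\binom ri$ for $i\in\I_r$. If $r=1$, then $T_j=4t^{(j)}\partial+2t^{(j-1)}$ and we are done.

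Assume that $r\ge3$. If $\Theta=a\partial^r+{}$terms of lower order, then $f\cdot\Theta$ has order at most $r$ and its coefficient of $\partial^r$ is $fa'-(r+3)f'a$. By the minimality of $r$,
\begin{align*}
t^{(j)}\cdot T_1&=\big(1-(r+3)j\big)T_j, & j&\in\I_{2,r}.
\end{align*}
We evaluate this on $t^{(r-j)}$. Since $T_j(t^{(r-j)})=c_j$, $T_1(t^{(r-j)})=0$ and $T_1(t^{(r-1)})=c_1$, we obtain in $\ku$
\begin{align}\label{eq:cj}
c_1\left(\tbinom{r-1}j+2\tbinom{r-1}{j-1}\right)=\big((r+3)j-1\big)c_j.
\end{align}
We have $c_r=2$ and $2c_1=r(r+3)$. So \eqref{eq:cj} for $j=r$ says that
\begin{align}\label{eq:r}
r(r+3)=2.
\end{align}
Hence $c_1=1$ and $6c_2=r(r-1)(r+4)=(r-1)(r+2)$. Then \eqref{eq:cj} for $j=2$, multiplied by $6$, reads
\begin{align*}
3(r-1)(r+2)=(2r+5)(r-1)(r+2).
\end{align*}
So $r$ equals $1$, $-1$ or $-2$ in $\ku$, and $r(r+3)$ equals $4$ or $-2$. As $p$ is odd, this contradicts \eqref{eq:r}.
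\end{proof}

\subsection{Finite-dimensional quotients of $\ff$}
We now compare $\fd$ with an infinite-dimensional graded Lie algebra through the components of weights $-1,0,1$, an idea that goes back to Kac \cite{K}. The model is a divided power form of the classical Poisson algebra of tensor densities on the line.

\begin{theorem}\label{th:lie}
Let $\fb$ be a finite-dimensional bigraded quotient Lie bialgebra of $\ff$ in which $y\neq0$, and let $q=1+\dim\fb_1$. Then $\fb_2=0$, and either $q\le3$ or $q$ is a power of $p$.
\end{theorem}

\begin{proof}
Recall that $\fb_2=[\fb_1,\fb_1]$. From \eqref{eq:nabla} we get $\nabla(z_1)=z_0\wedge z_1$ and $\nabla(z_2)=[z_1,z_0]\wedge y+2z_0\wedge z_2$. If $q\le3$, then $z_2=0$, so $[z_0,z_1]=0$ and $\fb_2=0$.

Let $q\ge4$. By Lemma \ref{lem:zassenhaus}, $q$ is a power of $p$. Let $\fl=\bigoplus_{k\in\Z}\fl_k$, where each $\fl_k$ is a copy of $\sO$, with the bracket
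\begin{align*}
[a,b]&=(3\ell-1)a'b-(3k-1)ab'\in\fl_{k+\ell}, & a&\in\fl_k,\ b\in\fl_\ell.
\end{align*}
This is a Lie algebra. Indeed, it is the subalgebra $\bigoplus_k\sO\tau^{1-3k}$ of $\sO[\tau^{\pm1}]$ for the Poisson bracket $\{u,v\}=\partial_\tau(u)\partial(v)-\partial(u)\partial_\tau(v)$.

Let $M_k\subset\fl_k$ be the span of $1,t,t^{(2)}$. We claim that $M_{k\pm1}\subseteq[M_{\pm1},M_k]$ for all $k$. Put $\kappa=-2$ for the sign $+$ and $\kappa=4$ for the sign $-$. With first argument in $\fl_{\pm1}$ and second in $\fl_k$, we have
\begin{align*}
[1,t]&=\kappa, & [t^{(2)},t]&=\big(2(3k-1)+\kappa\big)t^{(2)},\\
[1,t^{(2)}]&=\kappa t, & [t,t^{(2)}]&=\big((3k-1)+2\kappa\big)t^{(2)}.
\end{align*}
If both coefficients of $t^{(2)}$ vanish, then $3\kappa=0$ and $p=3$. But for $p=3$ the first one is $-1$. This proves the claim. Consequently, for each $n\in\N$ there are $b_0,\dots,b_n\in M_1$ and $h_1,\dots,h_n\in M_{-1}$ such that
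\begin{align}\label{eq:word}
(\ad h_n)\cdots(\ad h_1)(\ad b_n)\cdots(\ad b_1)(b_0)\ne0\quad\text{in }\fl_1.
\end{align}

Suppose that $\fb_2\ne0$. By Lemma \ref{lem:order-one} there are $\xi_i\in\fd_{-1}$ with $[\xi_i,b]=4h_ib'+2h_i'b$ for all $b\in\fd_1$. This is also the formula for $[h_i,b]$ in $\fl$, and \eqref{eq:01} is the formula for the bracket $\fl_0\times\fl_1\to\fl_1$. By the Jacobi identity, $\ad h_i$ takes an iterated bracket of $j\geq2$ elements of weight $1$ to a sum of iterated brackets of $j-1$ such elements, computed from these two formulas alone. The same computation applies to $\ad\xi_i$ in $\fd$. Hence \eqref{eq:word} holds in $\fd$ with $\xi_i$ in place of $h_i$. Then $\fd_{n+1}\ne0$ for all $n$, which contradicts $\dim\fd<\infty$.
\end{proof}

Let $\cV(1,\ell)$ be the braided vector space with basis $v_1,\dots,v_\ell$ and braiding $c(v_i\ot v_j)=(v_j+v_{j-1})\ot v_i$, where $v_0=0$.

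\begin{coro}\label{coro:blocks}
If $\ell\ge3$, then $\GK\toba(\cV(1,\ell))=\infty$.
\end{coro}

\begin{proof}
Realize $\cV=\cV(1,\ell)$ over a cyclic group $G=\langle g\rangle$ of order $p^k\ge\ell$. Then $H=\toba(\cV)\#\ku G$ is a quotient of $\cF$, with $y=v_\ell$. If its $\GK$ is finite, then $v_{\ell-2}g^2=[z_0,z_1]\in I^3$ by Lemma \ref{lem:gr} and Theorem \ref{th:lie}. The part of degree one of $I^3$ is spanned by the $z_0^iyz_0^j$ with $i+j\ge3$. Applying $\id\ot\varepsilon$ we get $v_{\ell-2}\in(g-1)^3\rightharpoonup\cV$, which is false.
\end{proof}

\section{Pre-Nichols algebras with finite $\GK$}

\subsection{Exhaustion}
Theorem \ref{th:lie} gives only $[z_i,z_j]\in I^3$. It does not directly exclude relations in which a commutator equals a nonzero $p$-th power. To exclude them we apply it again, to a second Lie bialgebra built from the leading terms of the commutators.

\begin{prop}\label{prop:exhaustion}
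Let $R$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$. Then $R$ is a quotient of $\cC$ and its level belongs to $\cQ$.
\end{prop}

\begin{proof}
Let $H=R\#\ku\Gamma$, let $\rho\colon\cF\to H$ be the projection, and put $J=\rho(\cJ)$ and $\fb=\fb(H)$. By Lemma \ref{lem:gr} and Theorem \ref{th:lie}, $\dim\fb<\infty$ and $\fb_2=0$. Hence $J\subseteq I^3$. Let $q=1+\dim\fb_1$; it is the least integer with $\rho(z_{q-1})\in I^2$. Let $\overline R=R/([x_i,x_j]: i,j\in\N)$. This is a pre-Nichols quotient of $\cC$, and $H/J=\overline R\#\ku\Gamma$.

\smallbreak
\emph{Step 1. The level of $\overline R$ is $q$.}
Consider the commutative subalgebra $K=A_{\overline R}\ot\ku\Gamma$ of $H/J$. By Lemma \ref{lem:ore}, $H/J$ is a free left $K$-module with a basis $(y^j)_{0\le j<n}$. Since $[K,y]\subseteq K^+$, we have $I^2/J=\bigoplus_j(K^+)^2y^j$. So $\rho(z_i)\in I^2$ if and only if its class lies in $(K^+)^2$. This fails for $i=0$, and for $i\ge1$ it means that $x_i\in(A_{\overline R}^+)^2$.

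\smallbreak
In particular $q\geq3$, and $q\in\cQ$ by Theorem \ref{th:lie}. It remains to see that $R=\overline R$. These algebras agree in degree $2$. So if $q=3$, then $x_2\in\ku x^2$ in $R$, all the $x_i$ lie in $\ku[x]$ by \eqref{eq:xn}, and we are done. Assume from now on that $q=p^m>3$. By Proposition \ref{prop:quotients}, $\overline R$ is a quotient of $\cC_q$, hence
\begin{align}\label{eq:zj-in-J}
\rho(z_j)\in J\quad\text{for all }j\ge q-1.
\end{align}
Suppose that $J\ne0$. By Lemma \ref{lem:gr} \ref{gr-1} there is a largest $r\ge3$ with $J\subseteq I^r$. Then $\rho$ induces a nonzero map $\sigma\colon\ff_2\to\gr_rH$ that preserves the degree. Let $\rho_1\colon\ff_1\to\fb_1$ be the projection, and let $\nabla_{i,j}$ be the component of the cobracket of $\ff$ in $\ff_i\ot\ff_j$.

\smallbreak
\emph{Step 2. The image of $\sigma$ lies in degrees divisible by $p$, and}
\begin{align}\label{eq:sigma}
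\sigma([a,y])&=0, & (\rho_1\ot\sigma)\nabla_{1,2}(a)&=0, & a&\in\ff_2.
\end{align}
In $\cF\ot\cF$ write $\Delta(a)=a\ot1+1\ot a+\sum_{s\ge3}\Delta_s(a)$, with $\Delta_s(a)$ of total weight $s$. The ideal $\cJ$ is generated in weight $2$, so it is homogeneous and $\rho(\cJ_s)\subseteq I^{r+s-2}$. By Lemma \ref{lem:bell}, each $\Delta_s(a)$ lies in $\cJ\ot\cF+\cF\ot\cJ$. Therefore
\begin{align*}
(\rho\ot\rho)\Delta_s(a)\in\cI^{r+s-2}.
\end{align*}
It follows that $\sigma(a)$ is primitive, and that $\nabla\sigma(a)$ is the class of $(\rho\ot\rho)\nabla(a)$ modulo $\cI^{r+2}$. The terms $\nabla_{0,3}$, $\nabla_{1,2}$, $\nabla_{2,1}$, $\nabla_{3,0}$ contribute to this class in the distinct weights $(0,r+1)$, $(1,r)$, $(r,1)$, $(r+1,0)$. So $(\rho_1\ot\sigma)\nabla_{1,2}(a)$ is a homogeneous component of $\nabla\sigma(a)$.

Now $\fb$ has basis $y,z_0,\dots,z_{q-2}$. By Lemma \ref{lem:gr} \ref{gr-2}, $r$ is a power of $p$ and $\sigma(a)$ is a linear combination of the $z_i^r$, whose degrees are divisible by $p$. Since $\fb_2=0$, the $z_i$ commute in $\gr H$ and $\nabla(z_i)\in\fb_1\ot\fb_1$. Hence
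\begin{align*}
[z_i^r,y]&=rz_i^{r-1}z_{i+1}=0, & \nabla(z_i^r)&=r\Delta(z_i)^{r-1}\nabla(z_i)=0.
\end{align*}
Thus $[\sigma(a),y]=0$ and $\nabla\sigma(a)=0$, and \eqref{eq:sigma} follows.

\smallbreak
\emph{Step 3. A contradiction.}
Choose a linear form $\lambda$ on $\gr_rH$, supported in a single degree $d$, such that $\lambda\sigma\ne0$. Then $p$ divides $d$. Let
\begin{align*}
N=\ker\rho_1\oplus\ker(\lambda\sigma)\oplus\bigoplus_{s\ge3}\ff_s.
\end{align*}
Here $\ker\rho_1$ is spanned by the $z_j$ with $j\ge q-1$. By \eqref{eq:zj-in-J}, $\rho([\ff_1,\ker\rho_1])\subseteq I^{r+1}$. Together with the first part of \eqref{eq:sigma}, this shows that $N$ is a bigraded ideal of $\ff$. The quotient is $\fb'=\ku y\oplus\fb_1\oplus\ku u$, where $u\neq0$ has weight $2$ and degree $d$. Let $\psi\colon\ff\to\fb'$ be the projection. We check that $(\psi\ot\psi)\nabla$ vanishes on $N$.
\begin{itemize}[leftmargin=*]
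\item It vanishes on $\ff_s$ for $s\ge4$, since $\fb'\ot\fb'$ has weights at most $4$.
\item It vanishes on $\ff_3$, since a skew-symmetric multiple of $u\ot u$ is zero.
\item It vanishes on $\ff_2$, by \eqref{eq:sigma}, skew-symmetry and $\psi(\ff_3)=0$.
\item The component of $(\psi\ot\psi)\nabla(z_{q-1})$ in $\fb_1\ot\fb_1$ is zero because $z_{q-1}=0$ in $\fb$. The rest is a multiple of $y\wedge u$. It is zero because $q-1\ne d+1$, as $p$ divides both $q$ and $d$. The cocycle identity now gives the vanishing on $z_{j+1}=[z_j,y]$ for all $j\ge q-1$, by induction.
\end{itemize}
So $\fb'$ is a finite-dimensional bigraded quotient Lie bialgebra of $\ff$ with $y\neq 0$ and $\fb'_2\ne0$. This contradicts Theorem \ref{th:lie}. Hence $J=0$ and $R=\overline R$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{th:main}
The assignment $(q,\bS)\mapsto\cR(q,\bS)$ is a bijection from the set of pairs formed by $q\in\cQ$ and a homogeneous closed subgroup scheme $\bS\subseteq\Gb_q$ onto the set of pre-Nichols algebras of $V$ with finite $\GK$. We have $\GK\cR(q,\bS)=\dim\bS$. The algebra $\cR(q,\bS)$ is finite-dimensional if and only if $\bS$ is finite, and then its dimension is $p^{q+m-2}$ times the order of $\bS$. It is a quotient of the Jordan plane if and only if $q=3$.
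\end{theorem}

\begin{proof}
Surjectivity follows from Propositions \ref{prop:exhaustion} and \ref{prop:quotients}. Injectivity and the dimensions are given by Proposition \ref{prop:RqS}. The last claim holds because $\cC_3=\wtoba$ and its pre-Nichols quotients have level $3$.
\end{proof}

\subsection{The poset}
Following \cite{ASa}, a pre-Nichols algebra with finite $\GK$ is \emph{eminent} if it covers all the others with finite $\GK$. By \eqref{eq:Cq} there is a tower of pre-Nichols algebras
\begin{align*}
T(V)\twoheadrightarrow\cC\twoheadrightarrow\cdots\twoheadrightarrow\cC_{p^2}\twoheadrightarrow\cC_p\twoheadrightarrow\wtoba\twoheadrightarrow\toba(V).
\end{align*}

\begin{coro}\label{coro:poset}
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item A pre-Nichols algebra of $V$ has finite $\GK$ if and only if it is a quotient of some $\cC_{p^m}$. There is no eminent pre-Nichols algebra of $V$.
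\item The least dimension of a pre-Nichols algebra of $V$ that is not a quotient of $\wtoba$ is $p^{p-1}$ if $p>3$, and $3^9$ if $p=3$. It is attained by exactly one pre-Nichols algebra.
\end{enumerate}
\end{coro}

\begin{proof}
Both claims follow from Theorem \ref{th:main}. For (i), note that $\GK\cC_{p^m}=p^m-m$ is unbounded. For (ii), take $\bS$ trivial and $q$ the least element of $\cQ$ greater than $3$.
\end{proof}

For $p>3$ the algebra in (ii) is
\begin{align*}
T(V)\big/\big([x_i,x_j],\ x_i^p,\ x_{p-1},\ y^p:\ i,j\in\I_{p-2}\big).
\end{align*}

\begin{remark}
The algebras $T(V)/\big(x^p,y^p,(yx-xy+\frac12x^2)^{p^n}\big)$ are proposed in the Introduction of \cite{AP} as test cases. For $n\ge1$ they are not pre-Nichols algebras. Indeed, $y^p$ lies in the lowest component of the ideal, but by \eqref{eq:wj} it is not primitive, even in $\cC$.
\end{remark}

\subsection{Isomorphism classes}
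For $\mu\in\ku$, let $\Psi_\mu$ be the automorphism of the braided Hopf algebra $T(V)$ with $x\mapsto x$ and $y\mapsto y+\mu x$. These automorphisms were used in \cite[Lemma 3.5]{AP} for the quotients of $\wtoba$.

\begin{prop}\label{prop:iso}
Each $\Psi_\mu$ descends to $\cC_q$, fixes $A_q$ pointwise and preserves $Z_q$. The graded braided Hopf algebras $\cR(q,\bS)$ and $\cR(q',\bS')$ are isomorphic if and only if $q=q'$ and some $\Psi_\mu$ carries the ideal of $\bS$ onto that of $\bS'$.
\end{prop}

\begin{proof}
As in Proposition \ref{prop:C}, $\Psi_\mu$ induces the automorphism of $A_q[y;D]$ that fixes $A_q$ and sends $y$ to $y+\mu x$. The element $\Psi_\mu(y^{p^m})-y^{p^m}$ is primitive and lies in $A_q^+\cC_q$, so it lies in $A_q$ by \eqref{eq:primitives}. Its degree exceeds $q-2$, hence it lies in $A_q^p$ by \ref{F2}. Thus $\Psi_\mu$ preserves $Z_q$.

An isomorphism of graded braided Hopf algebras between two pre-Nichols algebras is induced by an automorphism of $(V,c)$. These are the linear automorphisms commuting with $g$, that is, the nonzero multiples of the $\Psi_\mu|_V$. Scalars preserve every graded ideal, so the claim follows from Proposition \ref{prop:RqS}.
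\end{proof}

\begin{coro}\label{coro:family}
There are infinitely many pre-Nichols algebras of $V$ of dimension $p^{3p^2-8}$ that are pairwise non-isomorphic as graded braided Hopf algebras.
\end{coro}

\begin{proof}
Let $q=p^2$. In $\cF/\cJ$ we have $\Delta(g_{p-1})=g_{p-1}\ot g+g^p\ot g_{p-1}$. Taking the commutator with $\Delta(y)$ we find that $\Delta(x_p)=x_p\ot1+x_{p-1}\ot x+1\ot x_p$ in $\cC$. Since $x_{p-1}^p=0$ in $\cC_q$, the element $x_p^p$ is primitive there. For $\lambda\in\ku$, the elements
\begin{align*}
&x_p^p-\lambda x^{p^2}, & &y^{p^2}, & &x_n^{p^3},\quad n\in\I_{q-2},
\end{align*}
therefore define a homogeneous subgroup scheme $\bS_\lambda\subset\Gb_q$. Its algebra of functions is the truncated polynomial ring in the $x_n^p$, $n\in\I_{q-2}\setminus\{p-1,p\}$, with relations $(x_n^p)^{p^2}=0$. So $\cR(q,\bS_\lambda)$ has dimension $p^{p^2}p^{2(p^2-4)}$, and $x^{p^2}\ne0$ in it. As the $\Psi_\mu$ fix $x$ and $x_p$, Proposition \ref{prop:iso} shows that $\lambda$ is an invariant.
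\end{proof}

\subsection{Finite-dimensional pointed Hopf algebras}
The dual $V^*$ in the category of Yetter--Drinfeld modules is homogeneous of degree $g^{-1}$, and $g^{-1}$ acts on it by a unipotent Jordan block. So $V^*\simeq V$ as braided vector spaces. A finite-dimensional connected graded braided Hopf algebra has all its primitive elements in degree one if and only if its dual is generated in degree one \cite[\S2]{AS}. Theorem \ref{th:main} thus gives the following.

\begin{coro}
The diagrams of the finite-dimensional pointed Hopf algebras with infinitesimal braiding $(V,c)$ are, as graded braided Hopf algebras, exactly the duals $\cR(q,\bS)^*$ with $\bS$ finite. Each of them is the diagram of $\cR(q,\bS)^*\#\ku\Gamma$. \qed
\end{coro}

\end{document}
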